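\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Isometries of bi-invariant word metrics]
{Isometries of bi-invariant word metrics on acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an acylindrically hyperbolic group with the word metric defined by finitely many conjugacy classes. We show that every surjective isometry onto $G$ from an arbitrary group with a bi-invariant word metric is, up to a translation and modulo the maximal finite normal subgroup of $G$, a homomorphism or an anti-homomorphism. The same holds for every conjugation-invariant generating set whose translation lengths are bounded in an action on a hyperbolic space with a WPD element. In particular, we determine all automorphisms of the Cayley graph of a surface group generated by simple closed curves and of the Cayley graph of a free group generated by primitive elements. The proof uses limits of paths of length two to recognise left and right translations among the automorphisms of the graph.
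\end{abstract}

\maketitle

\section{Introduction}

By the Mazur--Ulam theorem \cite{MU}, a surjective isometry between real normed spaces is affine. For a non-abelian group, the role of a norm is played by a bi-invariant metric. Translations, inversion and the automorphisms preserving the metric are isometries, and the problem is to decide whether they generate all isometries. For compact simple Lie groups with bi-invariant Riemannian metrics the answer goes back to \'E.~Cartan. Related theorems are known for nilpotent Lie groups \cite{KLD}, for groups whose metrics satisfy certain additional inequalities \cite{HHMM}, and for Cayley graphs of finite almost simple groups \cite{CLX}.

On an infinite discrete group, the basic bi-invariant metrics are the word metrics of conjugation-invariant generating sets \cite{BIP,GK}. Examples are the cancellation metric on a free group, reflection length on a Coxeter group, and the metrics defined by primitive elements, by simple closed curves and by Dehn twists. The corresponding Cayley graphs are not locally finite, and much of the work on them concerns their diameter. The diameter is infinite for primitive elements of a free group \cite{BST} and, as Calegari \cite{Cal} showed in answer to a question of Farb, for simple closed curves in a surface group. Margalit and Putman \cite{MP} gave another proof and observed that little more is known about these Cayley graphs of surface groups.

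The closest results on maps between such spaces concern homomorphisms. Motivated by a question of Jaspars, K\k{e}dra and Libman \cite{KL} proved that a homomorphism between free groups of finite rank is a quasi-isometry of the bi-invariant word metrics only if it is an isomorphism. Minasyan, Sisto and Vigolo \cite{MSV} studied the coarse automorphisms induced by automorphisms of acylindrically hyperbolic groups. For maps which are not assumed to be homomorphisms we know of no earlier description of the isometries, even for the free group of rank two.

We solve the Mazur--Ulam problem for a class of word metrics on acylindrically hyperbolic groups (Theorem \ref{main}). The class contains all metrics defined by finitely many conjugacy classes. On a non-elementary hyperbolic group it also contains all metrics defined by finitely many orbits of the automorphism group (Theorem \ref{orbits}). Nothing is assumed about the second group. So, in the absence of non-trivial finite normal subgroups, the metric space determines the group together with its generating set.

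The proof rests on a description of the limits of common neighbours of two vertices (Section 3). It shows that an isometry moving every vertex to distance one is a left or right translation (Section 4). This is a discrete counterpart of the description of isometries of constant displacement on compact simple Lie groups \cite{Fr}.

\section{Main result}

A generating set $S$ of a group $G$ is called {\it invariant} if $1\notin S$, $S=S^{-1}$ and $S$ is closed under conjugation. In the Cayley graph $\Gamma(G,S)$, elements $x,y\in G$ are {\it adjacent} if $x^{-1}y\in S$, or equivalently $yx^{-1}\in S$. The distance $d_S$ in this graph is bi-invariant. Surjective isometries between such metric spaces are precisely the isomorphisms of the graphs. We write $\Aut(G,S)$ for the group of automorphisms of $G$ preserving $S$.

Suppose that $G$ acts by isometries on a geodesic hyperbolic space $(X,d)$ with base point $o$. Put
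$$|g|=d(o,go),\qquad \tau(g)=\lim_{n\to\infty}|g^n|/n.$$
The {\it translation length} $\tau$ is constant on conjugacy classes. An element $a\in G$ is a {\it WPD element} \cite{BF} if $\tau(a)>0$ and for every $R\ge 0$ there is $N\ge1$ such that the set
$$\{g\in G : |g|\le R,\ d(a^No,ga^No)\le R\}$$
is finite. Inverses and conjugates of WPD elements are WPD elements. A group is {\it acylindrically hyperbolic} if and only if it is not virtually cyclic and has an action with a WPD element \cite[Theorem 1.2]{Osin}. Such a group has a largest finite normal subgroup $K(G)$; see \cite{DGO} or Subsection 3.2.

We call an invariant generating set $S$ {\it short} if $\tau$ is bounded on $S$ for some action with a WPD element. In an acylindrically hyperbolic group, every invariant generating set consisting of finitely many conjugacy classes is short.

\begin{theorem}\label{main}
Let $S$ be a short invariant generating set of an acylindrically hyperbolic group $G$, and let $T$ be an invariant generating set of any group $H$. If $f:(H,d_T)\to(G,d_S)$ is a surjective isometry and $f(1)=1$, then the composition
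$$H\stackrel{f}{\longrightarrow}G\longrightarrow G/K(G)$$
is a homomorphism or an anti-homomorphism.

In particular, if $K(G)$ is trivial, then $f$ is an isomorphism or an anti-isomorphism, and the isometries of $(G,d_S)$ onto itself are precisely the maps
$$x\mapsto g\,\alpha(x)^{\varepsilon},\qquad g\in G,\quad \alpha\in\Aut(G,S),\quad \varepsilon=\pm1.$$
\end{theorem}

The condition $f(1)=1$ can always be achieved by a translation.

\begin{rem}
The theorem extends to real-valued bi-invariant metrics on $G$ and $H$, provided that for some $r$ the non-identity elements of $G$ at distance at most $r$ from $1$ form a short generating set. Indeed, a surjective isometry is an isomorphism between the Cayley graphs defined by the balls of radius $r$.
\end{rem}

None of the restrictions in Theorem \ref{main} can simply be omitted.

\begin{exmp}
Let $S_0$ be a short invariant generating set of an acylindrically hyperbolic group $G_0$, and let $K$ be a non-trivial finite group. Then $S_0\times K$ is a short invariant generating set of $G_0\times K$. Every permutation preserving each coset of $K$ is an isometry. So the quotient by $K(G)$ is needed.
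\end{exmp}

\begin{exmp}
Let $F_2$ be the free group with basis $a,b$, and let $S$ consist of all words with total exponent sum $\pm1$. The metric $d_S$ is unbounded, but every permutation preserving the exponent sum is an isometry. So shortness cannot be replaced by unboundedness of the metric.
\end{exmp}

\begin{exmp}
Let $S\subset F_2$ consist of the conjugates of $a^{\pm1},b^{\pm1}$. The map $(m,n)\mapsto a^mb^n$ is an isometric embedding of $\mathbb Z^2$ with its standard word metric. The upper bound on distances follows from bi-invariance and the lower bound from abelianisation. So surjectivity is needed.
\end{exmp}

\section{Paths of length two and the boundary}

In this section and the next, $G$ and $S$ are as in Theorem \ref{main}. We fix an action on $X$ with a WPD element such that $\tau$ is bounded on $S$.

\subsection{Gromov products}
For $g,h\in G$ put $(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$. The definition gives
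\begin{equation}\label{eq-prod}
(g|gh)=|g|-(g^{-1}|h),\qquad (fg|fh)\ge (g|h)-|f|.
\end{equation}
By hyperbolicity, there is $\delta\ge0$ such that
\begin{equation}\label{eq-hyp}
(f|h)\ge\min\{(f|g),(g|h)\}-\delta
\end{equation}
for all $f,g,h\in G$. We write $g_n\to\xi$ if $g_no$ converges to a point $\xi$ of the Gromov boundary $\partial X$. The boundary is a Hausdorff space on which $G$ acts by homeomorphisms. If $g_n\to\xi$, then the following standard properties hold \cite{CDP}:
\begin{enumerate}
\item[(B1)] $h_n\to\xi$ if and only if $(g_n|h_n)\to\infty$;
\item[(B2)] if $h_n\to\eta\ne\xi$, then $(g_n|h_n)$ is bounded;
\item[(B3)] $fg_n\to f\xi$ for every $f\in G$, and $g_nf_n\to\xi$ whenever $|f_n|$ is bounded.
\end{enumerate}
If $\tau(a)>0$, then $a^n$ and $a^{-n}$ converge to distinct points $a^+$ and $a^-$, and $a^n\eta\to a^+$ for every $\eta\in\partial X\setminus\{a^-\}$.

Shortness will be used only through the following lemma.

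\begin{lemma}\label{inverse}
If $s_n\in S$ and $s_n\to\xi$, then $s_n^{-1}\to\xi$.
\end{lemma}

\begin{proof}
We recall the well-known inequality
\begin{equation}\label{eq-tau}
\tau(g)\ge |g|-2(g^{-1}|g)-2\delta.
\end{equation}
Put $k=(g^{-1}|g)$; we can assume that $|g|>2k+2\delta$. If $(g^{-n}|g)\le k+\delta$, then $(g^{-1}|g^{-n-1})>k+\delta$ by \eqref{eq-prod}, and \eqref{eq-hyp} gives $(g^{-n-1}|g)\le k+\delta$. By induction, this bound holds for all $n\ge1$. Hence $|g^{n+1}|\ge|g^n|+|g|-2k-2\delta$, which proves \eqref{eq-tau}.

Since $|s_n|\to\infty$ and $\tau(s_n)$ is bounded, \eqref{eq-tau} shows that $(s_n^{-1}|s_n)\to\infty$. It remains to apply (B1).
\end{proof}

\subsection{Fixed points of WPD elements}
The facts in this subsection are familiar from the theory of WPD actions \cite{BF,DGO}. We prove them in the form required later.

Let $a$ be a WPD element. Since $a^+\ne a^-$, the number $C=\sup_{k,l\ge0}(a^{-k}|a^l)$ is finite. By \eqref{eq-prod}, we have $(a^N|a^n)\ge|a^N|-C$ for $n\ge N\ge0$. Therefore, if $g_n\to a^+$, then for each $N\ge0$
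\begin{equation}\label{eq-ray}
(a^N|g_n)\ge|a^N|-C-\delta\quad\mbox{for all sufficiently large }n.
\end{equation}

\begin{lemma}\label{proper}
Suppose that $g_n\to a^+$, the numbers $|f_n|$ are bounded, and $f_ng_n$ converges to a point of $\partial X$. Then the sequence $f_n$ takes only finitely many values.
\end{lemma}

\begin{proof}
Let $|f_n|\le R$. Choose $N$ as in the definition of a WPD element for $R'=4R+2C+6\delta$. For all sufficiently large $m,n$ we have $(f_mg_m|f_ng_n)\ge|a^N|$ and, by \eqref{eq-prod} and \eqref{eq-ray},
$$(f_na^N|f_ng_n)\ge|a^N|-C-\delta-R.$$
Two applications of \eqref{eq-hyp} give $(f_ma^N|f_na^N)\ge|a^N|-C-R-3\delta$. Both $|f_ma^N|$ and $|f_na^N|$ are at most $|a^N|+R$, so $d(f_ma^No,f_na^No)\le R'$. Also $|f_m^{-1}f_n|\le R'$. Thus, for a fixed large $m$ and all large $n$, the elements $f_m^{-1}f_n$ belong to a finite set.
\end{proof}

\begin{lemma}\label{stab}
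An element fixing $a^+$ commutes with a positive power of $a$. A normal subgroup of $G$ fixing $a^+$ is finite.
\end{lemma}

\begin{proof}
Suppose that $fa^+=a^+$. Then $f^{-1}a^m\to a^+$. For fixed $n\ge0$ and large $m$, \eqref{eq-prod} and \eqref{eq-ray} give $(fa^n|a^m)\ge|a^n|-C-\delta-|f|$. By \eqref{eq-hyp},
$$(fa^n|a^n)\ge|a^n|-C-2\delta-|f|.$$
So the elements $f_n=a^{-n}fa^n$ satisfy $|f_n|\le3|f|+2C+4\delta$. The same bound holds for $d(a^No,f_na^No)=|f_{n+N}|$ for every $N\ge1$. The WPD condition implies that $f_n=f_m$ for some $n<m$, i.e. $f$ commutes with $a^{m-n}$.

By \cite[Lemma 6.5 and Corollary 6.6]{DGO}, the set
$$E(a)=\{h\in G: ha^kh^{-1}=a^l\mbox{ for some non-zero integers }k,l\}$$
is a virtually cyclic subgroup. A normal subgroup $M$ fixing $a^+$ is contained in $E(a)$. If $M$ is infinite, then it contains $a^k$ for some $k>0$. For every $h\in G$ we then have $ha^kh^{-1}\in E(a)$, so a positive power of this element lies in $\langle a\rangle$. Hence $G=E(a)$, which is impossible.
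\end{proof}

Let $\Lambda$ be the $G$-orbit of $a^+$. Each of its points is $b^+$ for a WPD element $b$ conjugate to $a$. The pointwise stabiliser $K$ of $\Lambda$ is a finite normal subgroup by Lemma \ref{stab}. Conversely, a finite normal subgroup is centralised by a positive power of each such $b$, and so fixes $b^+$. Thus $K=K(G)$. We write $g\equiv h$ if $gK=hK$.

\begin{lemma}\label{generic}
For every finite set $F\subset G$ there is $\xi\in\Lambda$ such that, for $g,h\in F$, the equality $g\xi=h\xi$ implies $g\equiv h$.
\end{lemma}

\begin{proof}
A non-empty topological space is not a finite union of closed sets with empty interior. So it suffices to show that an element $f$ fixing a non-empty open subset $U$ of $\Lambda$ pointwise belongs to $K$. Take a conjugate $b$ of $a$ with $b^+\in U$. By Lemma \ref{stab}, $f$ commutes with $b^m$ for some $m>0$. Then $f$ fixes $b^-$ and all points of the sets $b^{-mn}U$, $n\ge0$. These sets cover $\Lambda\setminus\{b^-\}$.
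\end{proof}

\begin{lemma}\label{conj}
For every $u\in G\setminus K$ the following hold:
\begin{enumerate}
\item[{\rm (1)}] each point of $\Lambda$ is the limit of a sequence of mutually distinct conjugates of $u$;
\item[{\rm (2)}] for each finite set $F\subset G\setminus K$ there is a conjugate $v$ of $u$ such that $fv\not\equiv vf$ for all $f\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $b$ be conjugate to $a$. The normal closure of $u$ is infinite. By Lemma \ref{stab} applied to $b^{-1}$, some conjugate $w$ of $u$ moves $b^-$. Then \eqref{eq-prod} and (B2) give
$$(b^n|b^nwb^{-n})=|b^n|-(b^{-n}|wb^{-n})\to\infty.$$
So $b^nwb^{-n}\to b^+$, and we pass to a subsequence with distinct terms.

(2). By Lemma \ref{generic}, there is $\xi\in\Lambda$ fixed by no element of $F$. Take conjugates $u_n\to\xi$ of $u$. If $f\in F$ and $fu_n=u_nfk_n$ with $k_n\in K$ for infinitely many $n$, then (B3) gives $f\xi=\xi$. So $u_n$ has the required property for large $n$.
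\end{proof}

Since $G$ is infinite, $S$ is not contained in $K$. Thus the elements in both parts of Lemma \ref{conj} can be chosen in $S$.

\subsection{Common neighbours}
If $y'$ is a neighbour of $y$ and $x$ is adjacent to $y$, then $x$ and $y'$ have the common neighbours $y'y^{-1}x$ and $xy^{-1}y'$. Usually they have infinitely many others. We show that only two possibilities remain in the limit.

\begin{lemma}\label{paths}
Let $x,y\in G$, and let $y_n$ be neighbours of $y$ converging to $\xi\in\Lambda$. Suppose that $z_n$ are mutually distinct vertices such that $z_n$ is adjacent to both $x$ and $y_n$. Then a subsequence of $z_n$ converges to $\xi$ or to $xy^{-1}\xi$.
\end{lemma}

\begin{proof}
Put $\eta=y^{-1}\xi\in\Lambda$ and
$$s_n=x^{-1}z_n\in S,\qquad t_n=z_n^{-1}y_n\in S,\qquad g_n=s_nt_n=x^{-1}y_n.$$
The elements $y^{-1}y_n\in S$ converge to $\eta$, so $y_n^{-1}y\to\eta$ by Lemma \ref{inverse}. By (B3),
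$$g_n\to x^{-1}\xi,\qquad g_n^{-1}\to\eta.$$

Suppose that $|s_n|$ is bounded. Then $t_n^{-1}=g_n^{-1}s_n\to\eta$, and Lemma \ref{inverse} gives $t_n\to\eta$. Since $s_nt_n$ converges, Lemma \ref{proper} shows that $s_n$ takes finitely many values. This is impossible because the $z_n$ are distinct. So, passing to a subsequence, we can assume that $|s_n|\to\infty$.

If $(s_n|g_n)$ is unbounded, then a subsequence of $s_n$ converges to $x^{-1}\xi$, and the corresponding $z_n$ converge to $\xi$. Otherwise, \eqref{eq-prod} gives
$$(g_n^{-1}|t_n^{-1})=|g_n|-(g_n|s_n)\to\infty,\qquad (s_n^{-1}|t_n)=|s_n|-(s_n|g_n)\to\infty.$$
Applying (B1) and Lemma \ref{inverse} alternately, we find that $t_n^{-1}$, $t_n$, $s_n^{-1}$ and $s_n$ all converge to $\eta$. Hence $z_n\to x\eta=xy^{-1}\xi$.
\end{proof}

\section{A characterisation of translations and proof of Theorem \ref{main}}

An automorphism $\varphi$ of $\Gamma(G,S)$ is called a {\it shift} if $\varphi(x)$ is adjacent to $x$ for every $x\in G$. Left and right translations by elements of $S$ are shifts. For a shift $\varphi$ we put
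$$\lambda(x)=\varphi(x)x^{-1},\qquad \rho(x)=x^{-1}\varphi(x).$$
These are conjugate elements of $S$.

A neighbour $y$ of $x$ is called {\it regular} if $y\not\equiv x$ and $\varphi(y)\not\equiv x$. A vertex $x$ with $\lambda(x)\notin K$ is called {\it left} if $\lambda(y)\equiv\lambda(x)$ for all its regular neighbours $y$, and {\it right} if $\rho(y)\equiv\rho(x)$ for all of them.

\begin{lemma}\label{local}
Every vertex $x$ with $\lambda(x)\notin K$ is left or right.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by the shift $y\mapsto x^{-1}\varphi(xy)$, we can assume that $x=1$. Put $c=\varphi(1)\notin K$. If the statement fails, then there are regular neighbours $s_1,s_2$ of $1$ such that
\begin{equation}\label{eq-bad}
\lambda(s_1)\not\equiv c,\qquad \rho(s_2)\not\equiv c.
\end{equation}
Put $u_i=\varphi(s_i)$. By regularity, $s_i,u_i\notin K$. Choose $\xi\in\Lambda$ as in Lemma \ref{generic} for
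$$F=\{1,\ c,\ s_2,\ u_1,\ u_2,\ u_1s_1^{-1},\ u_2c^{-1}\}.$$
By Lemma \ref{conj}, there are distinct $t_n\in S$ converging to $\xi$. The vertex $\varphi(t_n)$ is adjacent to $c$ and to the neighbour $t_n$ of $1$. By Lemma \ref{paths}, we can assume that $\varphi(t_n)$ converges to $c\xi$ or to $\xi$.

Suppose that $\varphi(t_n)\to c\xi$. The vertex $t_ns_1$ is adjacent to both $s_1$ and $t_n$. So the distinct vertices $z_n=\varphi(t_ns_1)$ are adjacent to each of
$$u_1,\qquad t_ns_1,\qquad \varphi(t_n).$$
We apply Lemma \ref{paths} twice with $x=u_1$, passing to a subsequence each time. The neighbours $t_ns_1$ of $s_1$ converge to $\xi$, so $z_n$ converges to $\xi$ or $u_1s_1^{-1}\xi$. The neighbours $\varphi(t_n)$ of $c$ converge to $c\xi$, so the same limit is $c\xi$ or $u_1\xi$. Hence one of $1,u_1s_1^{-1}$ is congruent to one of $c,u_1$. Since $c,u_1,s_1\notin K$, this forces $u_1s_1^{-1}\equiv c$, contrary to \eqref{eq-bad}.

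Suppose that $\varphi(t_n)\to\xi$. The distinct vertices $z_n=\varphi(s_2t_n)$ are adjacent to each of
$$u_2,\qquad s_2t_n,\qquad \varphi(t_n).$$
The neighbours $s_2t_n$ of $s_2$ converge to $s_2\xi$, and the neighbours $\varphi(t_n)$ of $c$ converge to $\xi$. As before, a subsequence of $z_n$ converges to a point of
$$\{s_2\xi,\ u_2\xi\}\cap\{\xi,\ u_2c^{-1}\xi\}.$$
Since $c,u_2,s_2\notin K$, we obtain $s_2\equiv u_2c^{-1}$. Then $\rho(s_2)\equiv c$, again contrary to \eqref{eq-bad}.
\end{proof}

\begin{prop}\label{shifts}
For every shift $\varphi$ we have $\varphi(x)\equiv\varphi(1)x$ for all $x\in G$, or $\varphi(x)\equiv x\varphi(1)$ for all $x\in G$.
\end{prop}

\begin{proof}
The statement is clear if $\lambda(x)\in K$ for all $x$. Otherwise, some vertex $x$ is left or right. Conjugating $\varphi$ by inversion interchanges the two cases, so we assume that $x$ is left. Put
$$c=\lambda(x),\qquad S_0=\{s\in S: sc\not\equiv cs\}.$$
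We need to show that $\lambda(y)\equiv c$ for all $y\in G$.

Let $y$ be a left vertex with $\lambda(y)\equiv c$, and let $z=sy$ with $s\in S_0$. We claim that $z$ is left and $\lambda(z)\equiv c$. Since $s\not\equiv1$ and $s\not\equiv c$, we have $y\not\equiv z$ and $\varphi(y)\not\equiv z$. So $y$ is a regular neighbour of $z$. If $z$ is a regular neighbour of $y$, then $\lambda(z)\equiv c$. If not, then $\varphi(z)\equiv y$ and $\lambda(z)\equiv s^{-1}$. In both cases $\lambda(z)\notin K$, so $z$ is left or right by Lemma \ref{local}. If it is right, then
$$\lambda(z)=z\rho(z)z^{-1}\equiv z\rho(y)z^{-1}\equiv scs^{-1}.$$
Thus $scs^{-1}\equiv c$ or $scs^{-1}\equiv s^{-1}$. Each congruence implies $sc\equiv cs$, a contradiction. So $z$ is left, and $\lambda(z)\equiv\lambda(y)\equiv c$.

Let $N$ be the subgroup generated by the symmetric set $S_0$. The claim shows that $\lambda\equiv c$ on the coset $Nx$. Elements of $S_0$ lie in $N$, and conjugation by an element of $S\setminus S_0$ preserves $S_0$. Hence $N$ is normal. By Lemma \ref{conj}(2), every element of $S\setminus K$ has a conjugate in $S_0$, so
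\begin{equation}\label{eq-N}
S\setminus K\subset N.
\end{equation}
If $K$ is trivial, then $N=G$ and the proof is complete.

In general, let $A$ be any coset of $N$ on which $\lambda\equiv c$. By \eqref{eq-N}, we have $c\in N$ and $\varphi(A)\subset A$. For every $g\in G$, the map $\varphi$ sends $A\cap gK$ injectively to $A\cap cgK=c(A\cap gK)$. These finite sets have the same size, so $\varphi(A)=A$. Take $s\in S\setminus N$ and $y\in A$. Then $sy\notin A$, and therefore $\varphi(sy)\notin A$. Thus both $s$ and $\varphi(sy)\varphi(y)^{-1}$ belong to $S\setminus N$, which is contained in $K$ by \eqref{eq-N}. Consequently,
$$\varphi(sy)\equiv\varphi(y)\equiv cy\equiv csy.$$
So $\lambda\equiv c$ on $sA$. Since $S$ generates $G$, every coset of $N$ is reached from $Nx$ in finitely many such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote by $\bar f:H\to G/K$ the composition of $f$ and the quotient map. We have $f(T)=S$. For $t\in T$ define permutations $l_t,r_t$ of $G$ by
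$$l_t(f(h))=f(th),\qquad r_t(f(h))=f(ht).$$
Since $T$ is invariant, they are shifts, and both send $1$ to $f(t)$. By Proposition \ref{shifts}, each induces on $G/K$ the left or the right translation by $\bar f(t)$.

We show that all $l_t$ induce left translations or all induce right translations. Otherwise, there are $p,q\in T$ such that $l_p$ induces the left translation by $\bar f(p)\ne1$ and $l_q$ induces the right translation by $\bar f(q)\ne1$. By Lemma \ref{conj}(2), there is $t\in T$ such that $\bar f(t)$ commutes with neither $\bar f(p)$ nor $\bar f(q)$. If $r_t$ induces a left translation, then it does not commute with $l_p$. If it induces a right translation, then it does not commute with $l_q$. But $r_t$ commutes with both, since left and right translations of $H$ commute.

Thus $\bar f(th)=\bar f(t)\bar f(h)$ for all $t\in T$ and $h\in H$, or $\bar f(th)=\bar f(h)\bar f(t)$ for all of them. Induction on word length shows that $\bar f$ is a homomorphism or an anti-homomorphism.

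For the last assertion, we compose an isometry of $G$ with a left translation so that it fixes $1$. The resulting automorphism or anti-automorphism preserves $S$, and every anti-automorphism is the composition of an automorphism and inversion.
\end{proof}

\section{Generating sets formed by orbits of automorphisms}

Many natural generating sets consist of infinitely many conjugacy classes but of finitely many orbits of the automorphism group.

\begin{theorem}\label{orbits}
Let $G$ be a non-elementary hyperbolic group or a finitely generated group with infinitely many ends. Then the conclusions of Theorem \ref{main} hold for every invariant generating set $S$ contained in finitely many $\Aut(G)$-orbits.
\end{theorem}

\begin{proof}
By theorems of Genevois \cite{Gen} and Genevois--Horbez \cite{GH}, the group $\Aut(G)$ has a non-elementary acylindrical action on a geodesic hyperbolic space. The centre of $G$ is finite, so the inner automorphisms form an infinite normal subgroup of $\Aut(G)$. Every infinite normal subgroup also acts non-elementarily \cite[Section 7]{Osin}.

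Let $G$ act through its inner automorphisms. Since the centre is finite, this action is acylindrical and non-elementary. In particular, it has elements of positive translation length, and they are WPD elements. For $\alpha\in\Aut(G)$, the inner automorphisms defined by $g$ and $\alpha(g)$ are conjugate in $\Aut(G)$, so $\tau(\alpha(g))=\tau(g)$. Hence $S$ is short.
\end{proof}

\begin{exmp}
Let $\pi$ be the fundamental group of a closed orientable surface of genus at least two. Let $S$ consist of the non-trivial elements represented by simple closed curves. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}, $S$ is a finite union of $\Aut(\pi)$-orbits. Since $\pi$ is torsion-free, the automorphism group of $\Gamma(\pi,S)$ is
$$(\pi\rtimes\Aut(\pi))\rtimes\mathbb Z/2\mathbb Z.$$
A vertex stabiliser is the direct product of $\mathbb Z/2\mathbb Z$ and the extended mapping class group of the once-punctured surface. The graph determines the genus. The same holds for non-separating simple closed curves.
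\end{exmp}

\begin{exmp}
For the primitive elements of a free group $F_n$, $n\ge2$, the automorphism group of the Cayley graph is $(F_n\rtimes\Aut(F_n))\rtimes\mathbb Z/2\mathbb Z$. The cancellation metric is defined by the conjugacy classes of the basis elements and their inverses. For this metric, $\Aut(F_n)$ is replaced by the subgroup permuting these classes. In both cases, free groups of different ranks are not isometric.
\end{exmp}

\begin{rem}
Theorem \ref{main} applies directly to the mapping class group of a closed orientable surface of genus at least two, generated by Dehn twists and their inverses. More generally, any invariant generating set without pseudo-Anosov elements is short for the action on the curve graph \cite{BF}. The theorem does not cover commutator length, since commutators have unbounded translation lengths, and it makes no assertion about quasi-isometries.
\end{rem}

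\end{document}
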